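\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem{Problem}[Prop]{\bf Problem}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\rank}{rank}
\newcommand{\AN}{\asdim_{AN}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bF}{\mathbf F}
\newcommand{\bK}{\mathbf K}
\numberwithin{equation}{section}

\begin{document}

\title[Assouad-Nagata dimension in products of free groups]{Assouad-Nagata dimension of finitely presented subgroups of products of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Assouad-Nagata dimension, asymptotic dimension, subdirect products, linear groups, distortion}
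\subjclass[2020]{Primary 20F69; Secondary 20F65, 54F45}

\begin{abstract}
Let $P$ be a subdirect product of $m$ non-abelian free groups of finite rank that virtually surjects to $d$-tuples, where $m\le 3d-2$. We show that $P$ has asymptotic dimension $m$ and Assouad-Nagata dimension $m+e$, where $e$ is read off from first homology. As a corollary, $SL_8(\ZZ)$ has explicit finitely presented subgroups of asymptotic dimension $4$ and of any prescribed finite Assouad-Nagata dimension $b\ge4$. So a question of J.~Higes has a negative answer even for finitely presented linear groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gromov's asymptotic dimension \cite{Gromov} counts the colours needed to cut a space, at each scale, into uniformly bounded pieces; see \cite{BD} for a survey. If the size of the pieces is required to be linear in the scale, one obtains the asymptotic Assouad-Nagata dimension \cite{Assouad, LS}. The two dimensions agree for many familiar groups, for example for polycyclic groups \cite{HP}. In \cite{Higes} Higes singled out two questions about a finitely generated group $G$ with a word metric.
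\begin{enumerate}
\item Is $\AN G=\asdim G$?
\item If not, is $\AN G$ infinite?
\end{enumerate}
The first had been answered negatively by Nowak \cite{Nowak}; see also \cite{BDL}. Higes showed that $\ZZ$, and every infinite finitely generated nilpotent group, has infinite Assouad-Nagata dimension for a suitable proper left invariant metric, but he left the second question open. It was answered by Sledd \cite{Sledd}, who used small cancellation theory to embed a locally finite group, carrying a metric of the kind Higes had designed, in a finitely generated group. Sledd also gave the first finitely generated subgroups of larger Assouad-Nagata dimension than the ambient group. His groups are given by infinite presentations built for the purpose, and he expressed the hope that natural examples would be found. This suggests the following form of the second question, to which we know of no answer in the literature.

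\begin{Problem}\label{Prob}
Can a finitely presented group, or a finitely generated linear group, satisfy $\asdim G<\AN G<\infty$?
\end{Problem}

Here is an example with both properties. Let $F_2$ be free on $x,y$ and let $\bar w\in\ZZ^2$ be the abelianization of $w\in F_2$. The group
\begin{equation}\label{AP}
\{(w_1,w_2,w_3,w_4)\in F_2^4 : \bar w_1,\bar w_2,\bar w_3,\bar w_4 \text{ is an arithmetic progression}\}
\end{equation}
is finitely presented, has asymptotic dimension $4$, and has Assouad-Nagata dimension $5$. The fifth dimension comes from the signed area $A(w)=\int_w y\,dx$ of the lattice path spelled by $w$. Although $A$ is not a homomorphism on $F_2$, the combination $A(w_1)-3A(w_2)+3A(w_3)-A(w_4)$ is a homomorphism on \eqref{AP}.

Our main theorem computes both dimensions for a whole class of subgroups. Let $D=F_1\times\dots\times F_m$, where from now on the $F_i$ are arbitrary non-abelian free groups of finite rank; the free group of rank $k$ will be written $F(k)$. A subgroup $P\le D$ is \emph{subdirect} if it maps onto each factor. It \emph{virtually surjects to $d$-tuples} if its image in the product of any $d$ factors has finite index. Under the hypotheses below, we may pass to subgroups of finite index and assume that $P$ contains $\gamma_3D=[[D,D],D]$ (Lemma \ref{Reduced}). We then define the \emph{excess}
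\[e(P)=\rank\ker\big(H_1(P;\ZZ)\to H_1(D;\ZZ)\big).\]

\begin{Thm}\label{Main}
Let $2\le d\le m\le 3d-2$, and let $P\le F_1\times\dots\times F_m$ be a subdirect product that virtually surjects to $d$-tuples. Then
\[\asdim P=m,\qquad \AN P=m+e(P).\]
Moreover $P$ embeds quasi-isometrically in a product of $m+e(P)$ trees, and all its asymptotic cones have topological dimension $m+e(P)$. It is undistorted in $D$ if $e(P)=0$, and its distortion is exactly quadratic otherwise.
\end{Thm}

In particular the excess does not depend on the subgroups of finite index chosen, and it is a quasi-isometry invariant within this class. Computing it in examples solves Problem \ref{Prob}, with arbitrarily strong finiteness properties. Recall that a group is of type $\mathcal F_d$ if it has a classifying space with finite $d$-skeleton, so that $\mathcal F_2$ means finitely presented.

\begin{Cor}\label{Pairs}
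Let $d\ge2$ and $2d\le a\le b$ be integers. There is a subgroup $G$ of $F(2)^a\le SL_{2a}(\ZZ)$ of type $\mathcal F_d$ with $\asdim G=a$ and $\AN G=b$.
\end{Cor}

\begin{Cor}\label{Four}
Every finitely presented subgroup of a product of four free groups has finite Assouad-Nagata dimension. For a finitely presented subgroup of a product of three free groups the two dimensions are equal.
\end{Cor}

Thus the Assouad-Nagata dimensions of the finitely presented subgroups of $F(2)^4$ are exactly the non-negative integers, and the four factors in \eqref{AP} are necessary. Finite presentability cannot be dropped from Corollary \ref{Four}; see Proposition \ref{Infinite}. Our method stops at $m=3d-2$, and we do not know whether the first assertion of Corollary \ref{Four} holds for any number of factors.

For the lower bound we follow \cite{Higes}: we find a cube in an asymptotic cone and apply a theorem of Dydak and Higes. The new ingredient is an exact estimate for the word metric of $P$. A quadratic bound for the distortion of certain kernels in direct products was given by Dison \cite{Dison}. We need to know that the excess homology accounts for \emph{all} of the distortion, and a loss of even a logarithm would leave us with no bound on $\AN P$. To prove this we show that, modulo elements of linear length in $P$, the word spelled by a loop depends quadratically on the loop. This allows us to cut a loop of area zero into pieces, add the pieces pointwise and rescale, which halves its size. The manipulation of loops is in the spirit of Allcock's work on Heisenberg groups \cite{Allcock}. Polynomial sequences like those in \eqref{AP} were used to construct subdirect products by Bridson, Howie, Miller and Short \cite{BHMS2}.

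Section \ref{Length} contains the length estimate. The results above are deduced from it in Section \ref{MainSection}.

\section{Preliminaries}

\begin{Def}
A function $\rho$ is a \emph{$k$-dimensional control function} for a metric space $X$ if for every $s>0$ the space is covered by $k+1$ families of sets of diameter at most $\rho(s)$, with distinct members of each family at distance at least $s$. We write $\asdim X\le k$ if such a function exists, and $\AN X\le k$ if it can be taken of the form $\rho(s)=Cs+C$.
\end{Def}

A finitely generated group $G$ always carries its own word norm $|\cdot|_G$. We use the following standard facts \cite{BD, LS}. The invariant $\asdim$ is monotone under passing to subgroups, $\AN$ is monotone under quasi-isometric embeddings, and $\asdim\le\AN$. One has $\asdim\ZZ^k=k$, and a product of $k$ trees has $\AN\le k$.

An \emph{asymptotic cone} of $X$ is an ultralimit of pointed copies of $X$ whose metrics are divided by numbers tending to infinity.

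\begin{Thm}[Dydak, Higes \cite{DH}]\label{Cones}
Every asymptotic cone of a metric space $X$ has topological dimension at most $\AN X$.
\end{Thm}

We identify each $F_i$ with a subgroup of $D$ and write $p_i$ for the $i$-th coordinate of $p\in D$.

\begin{Thm}\label{VSP}
Let $P\le F_1\times\dots\times F_m$ be subdirect and let $2\le d\le m$.
\begin{enumerate}
\item If $P$ virtually surjects to $d$-tuples, then it is of type $\mathcal F_d$.
\item If $P$ is finitely presented and meets every factor non-trivially, then it virtually surjects to pairs.
\end{enumerate}
\end{Thm}

For (2) see \cite{BM, BHMS1}. Part (1) is proved for $d=2$ in \cite{BHMS2}. The general case was conjectured in \cite{Kuckuck} and proved in \cite{CS}; we need it only for the finiteness property in Corollary \ref{Pairs}.

Put $[a,b]=aba^{-1}b^{-1}$, $G'=\gamma_2G=[G,G]$ and $\gamma_{j+1}G=[\gamma_jG,G]$. If $F$ is free with a given basis, an element $w\in F'$ spells a closed lattice path in $H_1(F;\RR)$, with a coordinate function $f_x$ for each basis element $x$. The signed areas $\int f_y\,df_x$, one for each pair of basis elements, are coordinates on the free abelian group $F'/\gamma_3F$. This gives the first of two facts that we shall use.
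\begin{itemize}
\item[(N1)] The class of $w\in D'$ in $D'/\gamma_3D$ has norm $O(|w|_D^2)$.
\item[(N2)] If $s_1,\dots,s_r$ generate a group $G$, then $\prod_{j<l}[s_j,s_l]^{t_{jl}}$ is congruent modulo $\gamma_3G$ to an element of length $O(\max|t_{jl}|^{1/2})$.
\end{itemize}
For (N2), write each exponent $t$ as $ab+c$ with $a,b,c=O(|t|^{1/2})$ and use the congruence $[s^a,s'^{\,b}]\equiv[s,s']^{ab}$.

Now let $P$ be as in Theorem \ref{Main}. It is finitely generated by Theorem \ref{VSP}. The hypothesis $m\le3d-2$ enters only in the following way. For each $i$, the indices other than $i$ can be split into three possibly empty sets
\[A_1,\ A_2,\ A_3\qquad\text{with}\qquad |A_r|\le d-1.\]
We fix such a splitting for each $i$ and omit $i$ from the notation. A \emph{lift} of $g\in F_i$ is an element $p\in P$ with $p_i=g$. Let $E_i$ be the set of those $g\in F_i$ that have, for each $r=1,2,3$, a lift whose coordinates in $A_r$ are trivial. It is a normal subgroup of finite index in $F_i$.

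We call $P$ \emph{reduced} if it contains $\gamma_3D$. The commutator argument in the next lemma is the usual one for subdirect products \cite{BM, BHMS2}.

\begin{Lem}\label{Reduced}
\begin{enumerate}
\item Some subgroup of finite index in $P$ is reduced, as a subdirect product of its own projections.
\item If $P$ is reduced, then every homomorphism $P\to\ZZ$ vanishes on $\gamma_3D$.
\end{enumerate}
\end{Lem}

\begin{proof}
Given $a,b,c\in E_i$, take lifts that are trivial on $A_1$, $A_2$ and $A_3$ respectively. Their triple commutator is $[[a,b],c]\in F_i$. Hence $\gamma_3E_i\le P'$. So $P\cap\prod E_i$ satisfies (1), and it still virtually surjects to $d$-tuples.

If $P$ is reduced, then $\gamma_4F_i=[\gamma_3F_i,P]\le P'$. Since $\gamma_3E_i\cdot\gamma_4F_i$ has finite index in $\gamma_3F_i$, (2) follows.
\end{proof}

\section{Upper bounds for word length}\label{Length}

Throughout this section $P$ is reduced and satisfies the hypotheses of Theorem \ref{Main}. Our aim is to show that $|w|_P=O(|w|_D)$ for $w\in\gamma_3D$.

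It is convenient to compute modulo elements of linear length. A \emph{scale} is a sequence $n=(n_\nu)$ of real numbers $n_\nu\ge1$. Once a scale is fixed, group elements, loops and functions are understood to be sequences indexed by $\nu$, and we omit the index. Bounds $O(\cdot)$ are uniform in $\nu$. Subspaces, linear maps and finite sets do not depend on $\nu$. Define groups of sequences
\[\bF_i=\{g\in F_i:|g|_D=O(n)\},\qquad \bP=\{p\in P:|p|_P=O(n)\},\qquad \bK_i=\bP\cap\bF_i.\]
Lifting a word letter by letter shows that $\bP$ maps onto $\bF_i$, so $\bK_i$ is normal in $\bF_i$. Let $Q_i=\bF_i/\bK_i$ and let $R$ be the image of $\bP$ in $Q_1\times\dots\times Q_m$. As $\bP$ contains $\prod\bK_j$,
\begin{equation}\label{Meet}
R\cap Q_i=1\quad\text{for every } i.
\end{equation}
Since the scale is arbitrary, no uniformity is lost. If a family of pairs $(p,n)$ has the property that $p\in\bP$ for every sequence taken from it, then $|p|_P\le Cn$ for the whole family with a single constant $C$.

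Up to and including Proposition \ref{Coabelian} we assume that \emph{$P$ contains $D'$}.

Let $V_i=H_1(F_i;\RR)$ and write $\bar g\in V_i$ for the class of $g\in F_i$. The image of $P$ in $\bigoplus V_i$ is a lattice $\Lambda$ in its linear span $L$. Because $P$ virtually surjects to $d$-tuples, for each $i$ there are linear maps
\[\sigma_1,\sigma_2,\sigma_3:V_i\to L\]
such that the $i$-th component of $\sigma_r$ is the identity and its components in $A_r$ vanish.

A \emph{loop} in a vector space is a piecewise linear map $\lambda$ defined on $[0,1]$, of length $O(n)$, with $\lambda(0)=\lambda(1)=0$. Loops are added pointwise.

\begin{Def}
A \emph{shadow} of a loop $\lambda$ in $V_i$ is an element $w=a_1\cdots a_T$ of $F_i'$, with $T=O(n)$, $a_t\in F_i$ and $|a_t|_D=O(1)$, for which there are times $0=\tau_0\le\tau_1\le\dots\le\tau_{T+1}=1$ such that
\[|\overline{a_1\cdots a_t}-\lambda(\tau)|=O(1)\quad\text{whenever } 0\le t\le T \text{ and } \tau_t\le\tau\le\tau_{t+1}.\]
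\end{Def}

Every loop has a shadow. Cut it into $O(n)$ arcs of length at most $1$, round their endpoints to lattice points, keeping $0$ at both ends, and join consecutive points by words of bounded length.

\begin{Lem}\label{Shadow}
All shadows of a loop $\lambda$ in $V_i$ have the same class $\Phi_i(\lambda)\in Q_i$. Moreover:
\begin{enumerate}
\item $\Phi_i$ is unchanged by non-decreasing reparametrization.
\item If $\lambda$ lies in a line through $0$, then $\Phi_i(\lambda)=1$.
\item If $(\lambda_1,\dots,\lambda_m)$ is a loop in $L$, then $(\Phi_1(\lambda_1),\dots,\Phi_m(\lambda_m))\in R$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $w=a_1\cdots a_T$ and $w'=a'_1\cdots a'_T$ be two shadows; by inserting trivial factors we have arranged that they use the same times. Choose $c_t\in F_i$ of bounded length, with $c_0=c_T=1$, such that $\bar c_t=\overline{a'_1\cdots a'_t}-\overline{a_1\cdots a_t}$. Then $c_{t-1}a'_tc_t^{-1}=a_tz_t$, where $z_t$ ranges over a finite subset of $F_i'\le P$. Let $\hat a_t$ be a lift of $a_t$ of bounded length in $P$. Comparing coordinates gives
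\[w'w^{-1}=(\hat a_1z_1\cdots\hat a_Tz_T)(\hat a_1\cdots\hat a_T)^{-1},\]
so $w'w^{-1}\in\bK_i$.

Part (1) holds because a shadow of a reparametrization of $\lambda$ is a shadow of $\lambda$. For (2), let the unit vector $v$ span the line. Choose $g_r\in F_i$ for $r\in\ZZ$, with $g_0=1$, such that $\bar g_r-rv$ and $g_r^{-1}g_{r+1}$ are bounded. Rounding to the points $\bar g_r$ gives a shadow whose factors have the form $g_r^{-1}g_{r'}$, and it telescopes to $1$. For (3), round the loop to points of $\Lambda$ and lift the bounded increments to bounded elements of $P$. Their product lies in $\bP$, and its $j$-th coordinate is a shadow of $\lambda_j$ for every $j$.
\end{proof}

\begin{Lem}\label{Central}
The map $\Phi_i$ takes values in the centre of $Q_i$.
\end{Lem}

\begin{proof}
We treat all $i$ together, by induction on the dimension of a subspace $U\le V_i$ containing the loop $\lambda$. If $\dim U\le1$, apply Lemma \ref{Shadow}(2). Otherwise write $U$ as a direct sum of two proper subspaces, decompose $\lambda=\lambda'+\lambda''$ accordingly, and put $\delta=\sigma_1\lambda'+\sigma_2\lambda''$. Then $\delta_i=\lambda$. For $j\in A_1\cup A_2$ the loop $\delta_j$ lies in a subspace of smaller dimension than $U$, so $\Phi_j(\delta_j)$ is central.

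Let $g\in\bF_i$ have its terms in $E_i$. Since $E_i$ has finite index, $g$ is a product of $O(n)$ generators of $E_i$, so it has a lift $\hat g\in\bP$ that is trivial on $A_3$. The commutator of $(\Phi_j(\delta_j))_j$ with the image of $\hat g$ lies in $R\cap Q_i$. By \eqref{Meet}, $\Phi_i(\lambda)$ commutes with the class of $g$.

Every element of $\bF_i$ is the product of such a $g$ and an element $c$ of bounded length. If $w$ is a shadow of $\lambda$, so is $cwc^{-1}$. Hence $\Phi_i(\lambda)$ also commutes with the class of $c$.
\end{proof}

We now fix $i$, put $\Phi=\Phi_i$, and write the centre of $Q_i$ additively. The next lemma is the classical finite difference argument for functional equations.

\begin{Lem}\label{Quadratic}
The map $B(\lambda,\mu)=\Phi(\lambda+\mu)-\Phi(\lambda)-\Phi(\mu)$ is additive in each variable.
\end{Lem}

\begin{proof}
Let $\lambda^1,\lambda^2,\lambda^3$ be loops in $V_i$. Apply Lemma \ref{Shadow}(3) to the eight loops $\sum_{r\in S}\sigma_r\lambda^r$, where $S\subset\{1,2,3\}$, and add the resulting central elements of $R$ with signs $(-1)^{|S|}$. In a coordinate $j\in A_r$ the terms for $S$ and $S\cup\{r\}$, with $r\notin S$, cancel. By \eqref{Meet} the $i$-th coordinate vanishes too:
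\[\sum_S(-1)^{|S|}\,\Phi\Big(\sum_{r\in S}\lambda^r\Big)=0.\]
This says that $B(\lambda^1+\lambda^2,\lambda^3)=B(\lambda^1,\lambda^3)+B(\lambda^2,\lambda^3)$, and $B$ is symmetric.
\end{proof}

For distinct basis elements $x,y$ of $F_i$ and loops $f,g$ in $\RR$, put
\[\langle f,g\rangle_{xy}=\Phi(f\bar x+g\bar y)=B(f\bar x,g\bar y).\]
The second equality is Lemma \ref{Shadow}(2). So this bracket is additive in each variable, and after ordering the basis we have
\begin{equation}\label{Planes}
\Phi\Big(\sum_xf_x\bar x\Big)=\sum_{x<y}\langle f_x,f_y\rangle_{xy}.
\end{equation}

Fix $x$ and $y$ and drop them from the notation. For a piecewise linear function $h:\RR\to\RR$ supported in $[0,\ell]$, where $\ell$ is a positive integer, define
\[w(h)=\Big(\prod_{t=1}^{\ell}x\,y^{\lfloor h(t)\rfloor-\lfloor h(t-1)\rfloor}\Big)x^{-\ell}\in F_i'.\]
It does not depend on $\ell$. Suppose that $\ell=O(n)$ and that $h$ has Lipschitz constant $O(1)$. Then $w(h)$ is a shadow of the loop that follows the graph of $h$ and returns along the axis. We denote its class in $Q_i$ by $[h]$.

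Identify $[0,1]$ linearly with $[0,2\ell]$ and put $\theta(s)=\min(s,2\ell-s)$. Then $[h]=\langle\theta,h\rangle$. We have three rules:
\begin{equation}\label{Rules}
[h_1+h_2]=[h_1]+[h_2],\qquad [h(\cdot-c)]=[h],\qquad \big[\tfrac1q\,h(\cdot/q)\big]=[h],
\end{equation}
where $0\le c=O(n)$ and $q$ is a fixed positive integer. The first is additivity of the bracket. The second follows from Lemma \ref{Central}, because $x^{\lfloor c\rfloor}w(h)x^{-\lfloor c\rfloor}$ is a shadow of the loop defined by $h(\cdot-c)$. The third is the identity $\langle q\theta,h/q\rangle=q\langle\theta,h/q\rangle=\langle\theta,h\rangle$.

Let $\mathcal H_s$ be the set of piecewise linear $1$-Lipschitz functions that are supported in $[0,2^s]$ and have integral zero.

\begin{Lem}\label{Halving}
There is a constant $C$ such that $|w(h)|_P\le C2^s$ for all integers $s\ge0$ and all $h\in\mathcal H_s$.
\end{Lem}

\begin{proof}
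Let $h\in\mathcal H_s$ with $s\ge1$, and put $\ell=2^s$. We construct $h^\flat\in\mathcal H_{s-1}$ by the operations in \eqref{Rules}, all of which respect integrals.

Let $u$ agree with $h$ at the multiples of $\ell/16$ and be linear between them. Then $h-u$ is a sum of sixteen $2$-Lipschitz functions, each supported in an interval of length $\ell/16$. Translate them to $[0,\ell/16]$ and add them. The sum is $32$-Lipschitz. Rescaling it with $q=8$ gives a $\frac12$-Lipschitz function $H$ supported in $[0,\ell/2]$.

By a \emph{tent} on an interval we mean a continuous function that vanishes outside the interval and is linear on each half of it. The function $u$ is a sum of fifteen $8$-Lipschitz tents on intervals of length $\ell/8$. Translate them to $[0,\ell/8]$, add them, and rescale with $q=4$. The result is a tent $v$ on $[0,\ell/2]$, and $\int v=-\int H$. Since $|H|$ lies below the tent of slope $\frac12$ on $[0,\ell/2]$, the tent $v$ is $\frac12$-Lipschitz. Hence $h^\flat=H+v$ belongs to $\mathcal H_{s-1}$.

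For any sequence of such functions $h$, at the scale $n=2^s$, the rules \eqref{Rules} give $[h]=[h^\flat]$. So there is a constant $C_0$, independent of $s$ and $h$, with
\[|w(h)w(h^\flat)^{-1}|_P\le C_02^s.\]
As $w(h)=1$ for $h\in\mathcal H_0$, summing a geometric series proves the lemma with $C=2C_0$.
\end{proof}

\begin{Prop}\label{Coabelian}
If $P$ contains $D'$, then $|w|_P=O(|w|_D)$ for $w\in\gamma_3D$.
\end{Prop}

\begin{proof}
It suffices to take a sequence of non-trivial elements $w\in\gamma_3F_i$, at the scale $n=\ell=|w|_D$, and to show that its class in $Q_i$ is zero. Parametrize the lattice path of $w$ by arc length on $[0,\ell]$ and extend it by zero on $[\ell,2\ell]$. The element $w$ is a shadow of this loop. By \eqref{Planes} it is enough to prove that $\langle f,g\rangle=0$ for any two coordinates $f=f_x$ and $g=f_y$. They are $1$-Lipschitz, and $\int g\,df=0$ because $w\in\gamma_3F_i$.

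The functions $f+2\theta$ and $2\theta$ both increase from $0$ to $2\ell$ on $[0,\ell]$, with slope at least $1$. On $[\ell,2\ell]$, where $g$ vanishes, they decrease to $0$. So there are $1$-Lipschitz functions $h_1,h_2$ supported in $[0,2\ell]$ with $g=h_1\circ(f+2\theta)=h_2\circ(2\theta)$ on $[0,\ell]$. By Lemma \ref{Shadow}(1),
\[\langle f,g\rangle=\langle f+2\theta,g\rangle-\langle2\theta,g\rangle=[h_1-h_2].\]
Also $\int(h_1-h_2)=\int g\,df=0$. After rescaling with $q=2$, the function $h_1-h_2$ lies in $\mathcal H_s$ for some $s$ with $2^s\le8\ell$. Its class is zero by Lemma \ref{Halving}.
\end{proof}

We now drop the assumption that $P$ contains $D'$.

\begin{Lem}\label{Transfer}
The reduced group $P$ is undistorted in $PD'$.
\end{Lem}

\begin{proof}
Let $Z_i=E_i'\,\gamma_3F_i$. It is normal in $F_i$ and has finite index in $F_i'$. Each of its elements has a lift that is trivial on $A_1\cup A_2$: for a commutator of elements of $E_i$ take the commutator of suitable lifts, while an element of $\gamma_3F_i$ is its own lift.

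Fix a scale. Let $u_1,\dots,u_T$ lie in a finite subset of $F_i$ and $z_1,\dots,z_T$ in a finite subset of $Z_i$, with $T=O(n)$. We claim that
\begin{equation}\label{Collect}
u_1z_1\cdots u_Tz_T=(z_1\cdots z_T)(u_1\cdots u_T)\quad\text{in } Q_i.
\end{equation}
Choose a finite transversal for $E_i$ containing $1$. Let $c_t$ be the representative of $u_1\cdots u_t$ and put $a_t=c_{t-1}u_tc_t^{-1}\in E_i$. Write $c_tz_tc_t^{-1}=z_tb_t$ with $b_t\in\gamma_3F_i\le P$. The left side of \eqref{Collect} times the inverse of the right side is
\[(a_1z_1b_1\cdots a_Tz_Tb_T)(z_1\cdots z_T\,a_1\cdots a_T)^{-1}.\]
Replace each $a_t$ by a bounded lift trivial on $A_3$, and each $z_t$ by a bounded lift trivial on $A_1\cup A_2$. In every coordinate other than $i$ the resulting word cancels. So the element is unchanged and lies in $\bK_i$, which proves the claim.

Let $Y_i\subset Z_i$ represent a basis of $Z_i/\gamma_3F_i$, and let $Y=\bigcup Y_i$. Repeated use of \eqref{Collect} shows that the class in $\prod Q_i$ of a word of length $O(n)$ in $Y^{\pm1}$ depends only on its vector of exponent sums.

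If $S$ is a finite generating set of $P$, then $S\cup Y$ generates $P\prod Z_i$, which has finite index in $PD'$. So it suffices to show that $p\in\bP$ whenever $p\in P$ is a word of length $O(n)$ in $(S\cup Y)^{\pm1}$. By \eqref{Collect}, applied in each coordinate, $p$ is congruent modulo $\prod\bK_i$ to $zp_0$, where $p_0\in\bP$ and $z$ is a word of length $O(n)$ in $Y^{\pm1}$. In particular $z\in P$.

Since $P\ge\gamma_3D$, the exponent vectors of the words in $Y^{\pm1}$ that lie in $P$ form a subgroup of $\ZZ^Y$. Choose finitely many such words whose vectors generate it. A product $z'$ of $O(n)$ of them and their inverses has the same exponent vector as $z$. Then $z'\in\bP$ and $z\equiv z'$ modulo $\prod\bK_i$. Hence $p\in\bP$.
\end{proof}

The group $PD'$ satisfies the hypotheses of Proposition \ref{Coabelian}, so we have reached our aim.

\begin{Cor}\label{Linear}
If $P$ is reduced, then $|w|_P=O(|w|_D)$ for $w\in\gamma_3D$.
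\end{Cor}

\section{Main results}\label{MainSection}

We first turn Corollary \ref{Linear} into a formula for the word metric. Let $P$ be reduced, and let $e=e(P)$ be the rank of $(P\cap D')/P'$. This is a subgroup of the finitely generated abelian group $P/P'$, so we can choose a homomorphism $\alpha:P\to\ZZ^e$ whose kernel on $(P\cap D')/P'$ is finite.

\begin{Prop}\label{Metric}
There is a constant $C$ such that, for all $p\in P$,
\[C^{-1}|p|_P\le|p|_D+|\alpha(p)|\le C|p|_P\qquad\text{and}\qquad|\alpha(p)|\le C|p|_D^2.\]
\end{Prop}

\begin{proof}
Let $M=(P\cap D')/\gamma_3D$ and let $M_0\le M$ be the image of $P'$. By Lemma \ref{Reduced}(2), $\alpha$ induces a homomorphism on $M/M_0$, and its kernel is finite. We use repeatedly that subgroups of finitely generated abelian groups are undistorted.

Let $p\ne1$. Choose $q_1\in P$ with the same image in $D/D'$ as $p$ and with $|q_1|_P=O(|p|_D)$. Then $q_1^{-1}p\in P\cap D'$, and its class in $M$ has norm $O(|p|_D^2)$ by (N1). This proves the last inequality. The middle one holds because homomorphisms are Lipschitz.

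Put $n=|p|_D+|\alpha(p)|$. Since $|\alpha(q_1^{-1}p)|=O(n)$, the class of $q_1^{-1}p$ in $M/M_0$ is represented by some $q_2\in P\cap D'$ with $|q_2|_P=O(n)$. The class of $q_2^{-1}q_1^{-1}p$ lies in $M_0$ and has norm $O(n^2)$ by (N1). The group $M_0$ is generated by the commutators of the generators of $P$. So by (N2) this class is represented by some $q_3$ with $|q_3|_P=O(n)$. Finally, $q_3^{-1}q_2^{-1}q_1^{-1}p$ lies in $\gamma_3D$ and has length $O(n)$ in $D$. It has length $O(n)$ in $P$ by Corollary \ref{Linear}. Thus $|p|_P=O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The assertions are unaffected by passing to subgroups of finite index, so we assume that $P$ is reduced. Choose $1\ne c_i\in\gamma_3F_i$ and put $c(s)=(c_1^{s_1},\dots,c_m^{s_m})$ for $s\in\ZZ^m$. These elements form a copy of $\ZZ^m$ in $P$, undistorted in $D$, on which $\alpha$ vanishes. From $\ZZ^m\le P\le D$ we get $\asdim P=m$.

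By Proposition \ref{Metric} the homomorphism $p\mapsto(p,\alpha(p))$ embeds $P$ quasi-isometrically in $D\times\ZZ^e$, and hence in a product of $m+e$ trees. So $\AN P\le m+e$.

Choose $u_1,\dots,u_e\in P\cap D'$ whose images under $\alpha$ are linearly independent. For $t\in\ZZ^e$, (N2) applied to $D$ gives an element $z(t)$ with
\[z(t)\equiv u_1^{t_1}\cdots u_e^{t_e}\pmod{\gamma_3D},\qquad|z(t)|_D=O(|t|^{1/2}).\]
Then $z(t)\in P$ and $\alpha(z(t))=\sum t_j\alpha(u_j)$. Together with Proposition \ref{Metric}, this proves the statement about distortion.

Define $\psi:\ZZ^{m+e}\to P$ by $\psi(s,t)=c(s)z(t)$. We have
\[\psi(s,t)^{-1}\psi(s',t')=z(t)^{-1}c(s'-s)z(t').\]
The length of this element in $D$ is comparable to $|s'-s|$, up to an additive error $O(|t|^{1/2}+|t'|^{1/2})$. Its image under $\alpha$ has norm comparable to $|t'-t|$. By Proposition \ref{Metric} there is a constant $C$ such that
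\[C^{-1}|v-v'|-C\sqrt r\le|\psi(v)^{-1}\psi(v')|_P\le C|v-v'|+C\sqrt r\]
whenever $|v|,|v'|\le r$. The error is sublinear, so $\psi$ induces a bi-Lipschitz embedding of $\RR^{m+e}$ in every asymptotic cone $X$ of $P$. By Theorem \ref{Cones},
\[m+e\le\dim X\le\AN P\le m+e.\qedhere\]
\end{proof}

We next compute the excess in a family of examples. Let $d\ge2$ and $m=2d$, so that $m\le3d-2$. For a tuple $\xi=(\xi_1,\dots,\xi_m)$ of distinct integers, put
\[C(\xi)=\{(\phi(\xi_1),\dots,\phi(\xi_m)):\phi\in\ZZ[t],\ \deg\phi<d\}\le\ZZ^m.\]
Let $C_1,\dots,C_k$ be subgroups of this form, where $k\ge2$, and let $x_1,\dots,x_k$ be a basis of $F(k)$. For $p\in F(k)^m$ let $\epsilon_j(p)\in\ZZ^m$ list the exponent sums of $x_j$ in the coordinates of $p$. Define
\[P(C_1,\dots,C_k)=\{p\in F(k)^m:\epsilon_j(p)\in C_j\text{ for all } j\}.\]
Write $C_j*C_l$ for the subgroup of $\ZZ^m$ generated by the coordinatewise products $v*v'$ with $v\in C_j$ and $v'\in C_l$.

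\begin{Lem}\label{Excess}
The group $P=P(C_1,\dots,C_k)$ satisfies the hypotheses of Theorem \ref{Main}, and
\[e(P)=\sum_{j<l}\big(m-\rank(C_j*C_l)\big).\]
\end{Lem}

\begin{proof}
The group $P$ contains the diagonal, so it is subdirect. It contains $D'$, so it is reduced, and it virtually surjects to $d$-tuples by Lagrange interpolation. By Lemma \ref{Reduced}(2), $e(P)$ is the corank of the image of $P'$ in $D'/\gamma_3D=\bigoplus_{j<l}\ZZ^m$. The $(j,l)$-component of $[p,p']$ is
\[\epsilon_j(p)*\epsilon_l(p')-\epsilon_l(p)*\epsilon_j(p').\]
The vectors $\epsilon_j(p),\epsilon_j(p')\in C_j$ can be prescribed independently, so the image of $P'$ is $\bigoplus_{j<l}C_j*C_l$.
\end{proof}

The group $C(\xi)*C(\xi)$ consists of the values of polynomials of degree at most $2d-2$ at $2d$ points, so it has rank $m-1$. Taking $d=2$ and every $C_j$ equal to $C(1,2,3,4)$, we see that the analogue of \eqref{AP} in $F(k)^4$ has Assouad-Nagata dimension $4+\binom k2$.

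\begin{proof}[Proof of Corollary \ref{Pairs}]
If $a=b$, take $F(2)^a$. Otherwise let $N=b-a$ and $m=2d$, and put $C^r=C(1,2,\dots,m-1,m+r)$ for $1\le r\le N$.

We claim that $C^r*C^{r'}$ has rank $m$ if $r\ne r'$. If $v\in\RR^m$ is orthogonal to it, then
\[\sum_{i<m}v_i\,\phi(i)\chi(i)+v_m\,\phi(m+r)\chi(m+r')=0\]
for all polynomials $\phi,\chi$ of degree less than $d$. Comparing $(\phi,\chi)=(t,1)$ with $(1,t)$ gives $v_m=0$. The products $\phi\chi$ span the polynomials of degree at most $m-2$, and these take arbitrary values at $m-1$ points. So $v=0$.

Let $P=P(C^1,C^1,C^2,C^2,\dots,C^N,C^N)$. By Lemma \ref{Excess}, $e(P)=N$. The group $G=P\times\ZZ^{a-2d}$ is of type $\mathcal F_d$ by Theorem \ref{VSP}. It contains $\ZZ^a$ and embeds in $F(2)^a$, so $\asdim G=a$. By the proof of Theorem \ref{Main} it embeds quasi-isometrically in a product of $b$ trees and its asymptotic cones contain $\RR^b$. Hence $\AN G=b$.
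\end{proof}

\begin{proof}[Proof of Corollary \ref{Four}]
Let $P$ be such a subgroup. Replace the factors by the projections of $P$. A factor that meets $P$ trivially can be deleted. If $P$ meets a cyclic factor non-trivially, then $P$ is virtually the product of $\ZZ$ and a finitely presented subgroup of the product of the other factors. Repeating these steps, we find that $P$ is virtually $\ZZ^j\times P_1$, where $P_1$ is a finitely presented subdirect product of $m$ non-abelian free groups meeting every factor non-trivially, and $m$ is at most the original number of factors.

If $m\le1$, both dimensions equal $j+m$. If $2\le m\le4$, then Theorem \ref{Main} applies to $P_1$ with $d=2$, by Theorem \ref{VSP}(2). So $\asdim P=j+m$ and $\AN P\le j+m+e(P_1)$.

Finally let $m\le3$ and assume that $P_1$ is reduced. We can choose $A_3=\emptyset$. Taking commutators of lifts then gives $E_i'\le P_1'$. As $E_i'\gamma_3F_i$ has finite index in $F_i'$, Lemma \ref{Reduced}(2) gives $e(P_1)=0$.
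\end{proof}

We end by showing that finite generation is not enough in Corollary \ref{Four}. The proof uses the well-known relation between length in a fibre product and area in the quotient group; see \cite{OS}.

\begin{Prop}\label{Infinite}
The finitely generated group $K=\{(u,v)\in F(2)^2:\bar u=\bar v\}$ has $\asdim K=2$ and $\AN K=\infty$.
\end{Prop}

\begin{proof}
The group $K$ is generated by $(x,x)$, $(y,y)$ and $([x,y],1)$. It contains $\ZZ^2$, so $\asdim K=2$. For $p=(u,v)\in K$, the difference of the lattice paths of $u$ and $v$ bounds a unique finite $2$-chain $\beta(p)$ in the square grid. Right multiplication by a generator changes $\beta$ by at most one square. So $\beta$ is $1$-Lipschitz for the $\ell^1$-norm.

Fix $k$. For $r\ge1$ and $t\in\{0,\dots,r\}^k$ put
\[p_r(t)=\Big(\prod_{j=1}^kx^{jr}[x^r,y^{t_j}]x^{-jr},\ 1\Big).\]
The chain $\beta(p_r(t))$ consists of $k$ non-overlapping rectangles of sizes $r\times t_j$. Hence $p_r(t)$ and $p_r(t')$ are at distance at least $r|t-t'|_1$.

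Increasing one $t_j$ by $1$ multiplies $p_r(t)$ on the right by a conjugate of $([x^r,y],1)$ by a diagonal element of length $O(r)$. The element $([x^r,y],1)$ has length at most $3r$, because $[x^r,y]=x^r(x^{-1}[x,y])^r$. So the distance is $O(r|t-t'|_1)$, with a constant depending only on $k$.

Dividing the metric by $r^2$ and letting $r\to\infty$, we obtain a bi-Lipschitz copy of $[0,1]^k$ in an asymptotic cone of $K$. By Theorem \ref{Cones}, $\AN K\ge k$ for every $k$.
\end{proof}

\end{document}
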